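\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\SDiff}{\operatorname{SDiff}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Two-Generation on Spheres without Spherical Harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeTurck has given two explicit pairs of vector fields on $S^n$, $n\ge2$,
and shown that their flows generate $C^\infty$-dense subgroups of
$\Diff_0(S^n)$ and $\SDiff_0(S^n)$, respectively.  We give a short proof of
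this theorem, for the same pairs, that needs neither spherical harmonics nor
representation theory.

The main step is to apply the Poisson bracket of $\R^3$ to functions of all
$n+1$ coordinates.  Rotated copies of the resulting Hamiltonian fields span
the divergence-free fields, and a one-line identity for powers of linear
forms generates the polynomial Hamiltonian fields in every dimension at once.
Antisymmetry of the bracket shows that any one field with nonzero divergence
supplies all the remaining fields.  The generators are split into their
summands by averaging over rotations of order two and three.
\end{abstract}

\section{Introduction}

Cut a sphere into parallel slices and turn them all in the same plane, each
through its own angle.  The result is a rotational shear, and it preserves
volume.  DeTurck \cite{DeTurck} combined one such shear with rotations to
obtain two flows whose compositions approximate every volume-preserving
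diffeomorphism isotopic to the identity.  Adding a gradient term removes the
volume constraint.  The purpose of this note is to prove his theorem by
elementary means.

Let $S^n\subset\R^{n+1}$ be the unit sphere, $n\ge2$, with volume form $\mu$
and gradient $\nabla$.  The rotation fields and the shear field are
$$
  R_{ij}=x_j\frac{\partial}{\partial x_i}-x_i\frac{\partial}{\partial x_j},
  \qquad
  S=x_3R_{12},
$$
and all of them have divergence zero.  The gradient term is
$$
  D_n=\nabla h_n,
  \qquad
  h_n=
  \begin{cases}
    x_3, & n=2,\\[1mm]
    2x_3^3-3x_3(x_1^2+x_2^2), & n\ge3,
  \end{cases}
$$
and the generators are
$$
  A=R_{12},
  \qquad
  B=S+R_{23}+R_{34}+\cdots+R_{n,n+1},
  \qquad
  \widetilde B=B+D_n.
$$
Write $G(X,Y)$ for the group generated by all the maps $\exp(tX)$ and
$\exp(tY)$, $t\in\R$.  The group $\Diff_0(S^n)$ consists of the endpoints of
smooth isotopies starting at the identity, and $\SDiff_0(S^n)$ of the
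endpoints of the volume-preserving ones.  Functions and vector fields are
smooth, and limits and closures refer to the $C^\infty$ topology, in which
$\Diff(S^n)$ is a topological group.

\begin{theorem}[DeTurck]\label{thm:main}
Let $n\ge2$.  Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\overline{G(A,\widetilde B)}=\Diff_0(S^n)$;
\item $\overline{G(A,B)}=\SDiff_0(S^n)$.
\end{enumerate}
\end{theorem}

One flow would not suffice, because neither group is abelian.  As in
\cite{DeTurck}, we begin by granting ourselves all the rotations and the
shear.

\begin{proposition}\label{prop:natural}
Let $G$ be a closed subgroup of $\Diff(S^n)$ that contains $SO(n+1)$ and the
flow of $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ also contains the flow of a field whose divergence is not
identically zero, then $G\supset\Diff_0(S^n)$.
\item In any case, $G\supset\SDiff_0(S^n)$.
\end{enumerate}
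\end{proposition}

Most of the simplification occurs here.  The proof of part (b) in
\cite{DeTurck} uses Hamiltonians that depend only on $x_1,x_2,x_3$.  They
give a few fields in each space of transverse vector harmonics, and the other
fields come from the decomposition of those spaces into irreducible modules,
with separate arguments for $n=2$, $n=3$ and $n\ge4$.  We keep the same
bracket but let the Hamiltonians depend on every coordinate.  Up to
rotations and finite sums, they then give every divergence-free field, and
nothing has to be decomposed.  Part (a) follows from a single divergence
identity, in which the form of the extra field plays no role.

The particular generators enter only through the next statement and the fact
that $\diver\widetilde B\not\equiv0$.

\begin{proposition}\label{prop:recover}
Each of the groups $\overline{G(A,\widetilde B)}$ and $\overline{G(A,B)}$
contains $SO(n+1)$ and the flow of $S$.
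\end{proposition}

Beyond calculus on manifolds, the density proof uses three textbook facts:
closed $(n-1)$-forms on $S^n$ are exact; polynomials are dense in
$C^\infty(S^n)$; and flows depend continuously on their vector fields.  No
lemma of \cite{DeTurck} is assumed.

That rotations and one shear generate the divergence-free polynomial fields
goes back to Lukatskii \cite{Lukatskii}, and Jiang and Chen
\cite{JiangChenHomogeneous} have recently used his theorems to obtain other
generating pairs.  What is offered here is the proof.  It borrows several
devices from Anders\'en--Lempert theory, which are identified in
Section~\ref{sec:related}.

Section~\ref{sec:divfree} produces the divergence-free fields and
Section~\ref{sec:all} the others.  Section~\ref{sec:flows} passes to flows
and proves Proposition~\ref{prop:natural}.  Section~\ref{sec:two} proves
Proposition~\ref{prop:recover} and Theorem~\ref{thm:main}.

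\section{Rotations, shears, and a Poisson bracket}\label{sec:divfree}

A \emph{rotated copy} of a field $X$ is a push-forward $\rho_*X$ with
$\rho\in SO(n+1)$.  By $SO(3)$ we always mean the rotations of the first
three coordinates.  In this section and the next we assume that
\begin{equation}\label{eq:standing}
  \begin{gathered}
  \text{$\g$ is a closed Lie algebra of vector fields on $S^n$,}\\
  \text{invariant under $SO(n+1)$ and containing $S$ and every $R_{ij}$.}
  \end{gathered}
\end{equation}

For functions $f,g$ of all the variables $x_1,\ldots,x_{n+1}$, define
$$
  X_f=(\partial_1f)R_{23}+(\partial_2f)R_{31}+(\partial_3f)R_{12},
  \qquad
  \{f,g\}=X_f(g)=
  \det\begin{pmatrix}
    x_1&x_2&x_3\\
    \partial_1f&\partial_2f&\partial_3f\\
    \partial_1g&\partial_2g&\partial_3g
  \end{pmatrix}.
$$
This is the usual $SO(3)$-invariant Poisson bracket on $\R^3$, with
$x_4,\ldots,x_{n+1}$ as parameters.  Its Jacobi identity reads
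$[X_f,X_g]=X_{\{f,g\}}$.  The fields $X_f$ are tangent to $S^n$.  Since
$X_f(g)=-X_g(f)$, the restriction of $X_f$ to $S^n$ depends only on that of
$f$, and we work on $S^n$ from now on.

\begin{lemma}\label{lem:span}
Each $X_f$ is divergence-free, and every divergence-free field is a finite
sum of rotated copies of such fields.
\end{lemma}

\begin{proof}
Put $\theta=dx_4\wedge\cdots\wedge dx_{n+1}$, with $\theta=1$ if $n=2$.  On
$S^n$, the form $df\wedge dg\wedge\theta$ is $\mu$ times the determinant
whose rows are the unit normal $x$ and the Euclidean gradients of
$f,g,x_4,\ldots,x_{n+1}$.  Therefore
$$
  df\wedge dg\wedge\theta=\{f,g\}\,\mu=dg\wedge\iota_{X_f}\mu.
$$
As $g$ is arbitrary,
\begin{equation}\label{eq:potential}
  \iota_{X_f}\mu=-d(f\theta).
\end{equation}
This form is closed, so $\diver X_f=0$.

Conversely, if $\diver Y=0$, then $\iota_Y\mu$ is closed and so equals
$-d\beta$ for some $(n-2)$-form $\beta$.  Extending $\beta$ to $\R^{n+1}$, we
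can write it as a sum of terms
$g\,dx_{i_1}\wedge\cdots\wedge dx_{i_{n-2}}$.  Each term has the form
$\rho_*(f\theta)$, where the rotation $\rho$ permutes the coordinate axes.
By \eqref{eq:potential}, $Y$ is the sum of the corresponding fields
$\rho_*X_f$.
\end{proof}

\begin{proposition}\label{prop:divfree}
The algebra $\g$ contains every divergence-free field.
\end{proposition}

\begin{proof}
The set $\calF=\{f\in C^\infty(S^n):X_f\in\g\}$ is a closed linear subspace,
stable under the Poisson bracket and under $SO(3)$.  By
Lemma~\ref{lem:span} and the density of polynomials, it suffices to show
that $\calP_d\subset\calF$ for all $d$, where $\calP_d$ consists of the
restrictions to $S^n$ of the homogeneous polynomials of degree $d$.  By
polarization, $\calP_d$ is spanned by the powers $\ell^d$ of the linear forms
$\ell=\langle a,x\rangle$ with $|a|=1$.

Degrees zero and one are covered by \eqref{eq:standing}.  To see that
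$\ell^2\in\calF$, use $SO(3)$ to arrange that $a_1=a_2=0$.  Then
$$
  X_{\ell^2}=2a_3\,\ell R_{12}.
$$
Some rotation fixes $e_1$ and $e_2$ and takes $e_3$ to $\pm a$.  It takes $S$
to $\pm\ell R_{12}$, and so $\calP_2\subset\calF$.

Now assume that $\calP_d\subset\calF$ for some $d\ge2$.  For $i=1,2,3$, the
Leibniz rule gives
\begin{equation}\label{eq:raise}
  \{x_i,\ell^{d+1}\}=\frac{d+1}{d}\,\{x_i\ell,\ell^d\},
\end{equation}
both sides being $(d+1)\ell^d\{x_i,\ell\}$.  The right side lies in $\calF$.
By linearity,
$$
  \{x_i,g\}\in\calF\cap\calP_{d+1}
  \qquad\text{for every }g\in\calP_{d+1}.
$$
Suppose that $f\in\calP_{d+1}$ is orthogonal to $\calF\cap\calP_{d+1}$ in
$L^2(S^n)$.  Take $g=\{x_i,f\}$ and integrate by parts along the
divergence-free field $X_{x_i}$:
$$
  0=\int_{S^n}f\,\{x_i,\{x_i,f\}\}\,\mu=-\int_{S^n}\{x_i,f\}^2\,\mu.
$$
Thus $X_f(x_i)=0$ for $i=1,2,3$, which means that $X_f=0$.  In particular
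$f\in\calF$, so $f$ is orthogonal to itself and vanishes.  Since
$\calP_{d+1}$ is finite-dimensional, $\calP_{d+1}\subset\calF$.
\end{proof}

\section{From one nonzero divergence to all vector fields}\label{sec:all}

\begin{proposition}\label{prop:all}
If $\g$ contains a field $W$ with $\diver W\not\equiv0$, then it contains
every vector field.
\end{proposition}

\begin{proof}
The function $\varphi=\diver W$ has integral zero, so it is not constant, and
some $R_{ij}(\varphi)$ is not identically zero.  After replacing $W$ by a
rotated copy, we may assume that
$X_\varphi(x_3)=-R_{12}(\varphi)\not\equiv0$.

Recall that $\diver[X,Y]=X(\diver Y)-Y(\diver X)$.  Since $X_f$ and
$X_\varphi$ are divergence-free, for every function $f$ we have
$$
  \diver\bigl(fX_\varphi+[X_f,W]\bigr)=\{\varphi,f\}+\{f,\varphi\}=0.
$$
By Proposition~\ref{prop:divfree}, both $fX_\varphi+[X_f,W]$ and $[X_f,W]$
belong to $\g$.  Hence so does $fX_\varphi$.  By invariance, $fV\in\g$ for
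every function $f$ and every rotated copy $V$ of $X_\varphi$.

The field $X_\varphi$ is nonzero somewhere, and $SO(n+1)$ is transitive on
the unit tangent vectors of $S^n$.  Every point therefore has a neighborhood
on which $n$ rotated copies of $X_\varphi$ form a frame.  A finite partition
of unity now writes any vector field as a finite sum of fields $fV$.
\end{proof}

\section{From vector fields to closed groups}\label{sec:flows}

We use continuous dependence for ordinary differential equations in the
following form.  Let $Y^j_t$ and $Y_t$, $0\le t\le1$, be piecewise continuous
paths of vector fields on $S^n$.  If $Y^j_t\to Y_t$ in every $C^k$ norm,
uniformly in $t$, then the time-one maps converge in $C^\infty$.  The next
lemma is well known, and it needs no further estimates.

\begin{lemma}\label{lem:flow}
Let $G$ be a closed subgroup of $\Diff(S^n)$, and put
$$
  \g=\{X:\exp(tX)\in G\text{ for all }t\in\R\}.
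$$
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a smooth isotopy $\Phi_t$ starts at the identity and its velocity
field $Y_t=\dot\Phi_t\circ\Phi_t^{-1}$ lies in $\g$ for $0\le t\le1$, then
$\Phi_1\in G$.
\item The set $\g$ is a closed Lie algebra, invariant under push-forward by
elements of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $Y_t$ by $Y_{k/N}$ on each interval $[k/N,(k+1)/N)$.  The resulting
time-one maps are products of elements of $G$, and they converge to $\Phi_1$
as $N\to\infty$.  This proves (i).

The set $\g$ is stable under scalar multiplication by definition, and closed
by continuous dependence.  It is $G$-invariant because
$\exp(t\rho_*X)=\rho\circ\exp(tX)\circ\rho^{-1}$.  For $X,Y\in\g$, the chain
rule shows that the isotopy
$$
  \exp(-tX)\circ\exp\bigl(t(X+Y)\bigr)
$$
has velocity field $Z_t=\exp(-tX)_*Y$, which lies in $\g$.  By (i),
$\exp(X+Y)\in G$.  Applying this to $sX$ and $sY$ for all $s\in\R$ gives
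$X+Y\in\g$.  Finally, $[X,Y]=\lim_{t\to0}(Z_t-Y)/t\in\g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:natural}]
By Lemma~\ref{lem:flow}(ii), the algebra $\g$ attached to $G$ satisfies
\eqref{eq:standing}.  By Proposition~\ref{prop:divfree}, it contains the
velocity fields of every volume-preserving isotopy.  Under the hypothesis of
(a), it contains those of every isotopy, by Proposition~\ref{prop:all}.  Now
apply Lemma~\ref{lem:flow}(i).
\end{proof}

\section{From rotations and a shear to two generators}\label{sec:two}

We prove both cases of Proposition~\ref{prop:recover} together.  Let
$W=B+\varepsilon D_n$ with $\varepsilon\in\{0,1\}$, let
$G=\overline{G(A,W)}$, and let $\g$ be as in Lemma~\ref{lem:flow}.  If
$X\in\g$ and $\rho\in G$ has order $m$, then $\g$ contains the average
$$
  \frac1m\bigl(X+\rho_*X+\cdots+\rho^{m-1}_*X\bigr).
$$
In particular, when $m=2$ it contains the even and odd parts of $X$.

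We apply this to the half-turns $\sigma_j=\exp(\pi R_{j,j+1})$, which reverse
the signs of $x_j$ and $x_{j+1}$.  Parities can be read off from the
following rule: a change of signs $x_i\mapsto s_ix_i$ multiplies $R_{ij}$ by
$s_is_j$, multiplies $S$ by $s_1s_2s_3$, and multiplies $D_n$ by $s_3$.  Put
$T_j=R_{j,j+1}+\cdots+R_{n,n+1}$, with $T_j=0$ for $j>n$.

\subsection*{Recovering $SO(3)$ and the shear}

We have $\sigma_1=\exp(\pi A)\in G$, and the odd part of $W$ under $\sigma_1$
is $R_{23}$.  So $G$ contains the flows of $R_{12}$ and $R_{23}$, which
generate $SO(3)$.

Next split $W-R_{23}$ under $\sigma_2$.  If $n=2$, the even part is $S$, and
the proof is finished.  If $n\ge3$, the two parts are
$$
  S+T_4\in\g
  \qquad\text{and}\qquad
  \varepsilon D_n+R_{34}\in\g.
$$
Average the first over the cyclic permutation of $x_1,x_2,x_3$, which lies in
$SO(3)$.  The field $T_4$ is fixed, while $S$ averages to zero because
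$$
  x_3R_{12}+x_1R_{23}+x_2R_{31}=0.
$$
Hence $T_4\in\g$ and $S\in\g$.

\subsection*{Recovering the other rotations}

For $k=1,2$, put $c_k=x_3^3-3x_3x_k^2=\operatorname{Re}(x_3+ix_k)^3$.  Then
$$
  h_n=c_1+c_2=\tfrac54c_2+x_3q,
  \qquad
  q=\tfrac34(x_2^2+x_3^2)-3x_1^2.
$$
The rotation through $2\pi/3$ in the $x_2x_3$-plane fixes $c_2$ and $q$,
while $x_3$ and $R_{34}$ average to zero under it.  Rotations commute with
$\nabla$, so the average of $\varepsilon D_n+R_{34}$ is
$\frac54\varepsilon\nabla c_2$.  Thus $\varepsilon\nabla c_2\in\g$.  A
quarter-turn in the $x_1x_2$-plane gives $\varepsilon\nabla c_1\in\g$.
Adding the two, we find that $\varepsilon D_n\in\g$, and hence $R_{34}\in\g$.

Finally, suppose that $R_{j-1,j}$ and $T_j$ lie in $\g$, where $4\le j\le n$.
Then $\sigma_{j-1}\in G$, and the odd and even parts of $T_j$ under
$\sigma_{j-1}$ are $R_{j,j+1}$ and $T_{j+1}$.  By induction, $\g$ contains
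every $R_{j,j+1}$.  Rotations in consecutive coordinate planes generate
$SO(n+1)$, so Proposition~\ref{prop:recover} is proved. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

The divergence of $\widetilde B$ is not identically zero, because $h_n$ is
not constant on $S^n$ and
$$
  \int_{S^n}h_n\diver\widetilde B\,\mu=-\int_{S^n}|\nabla h_n|^2\,\mu<0.
$$
Propositions~\ref{prop:natural} and \ref{prop:recover} therefore give the
second inclusion in each of the chains
$$
  G(A,\widetilde B)\subset\Diff_0(S^n)\subset\overline{G(A,\widetilde B)},
  \qquad
  G(A,B)\subset\SDiff_0(S^n)\subset\overline{G(A,B)}.
$$
The first inclusions hold by definition, since $A$ and $B$ are
divergence-free.  This proves both density statements.

The closures are the same whether taken in these groups or in $\Diff(S^n)$,
because both groups are closed.  Indeed, $\Diff_0(S^n)$ is an open subgroup,
and by Moser's argument with a parameter \cite{Moser}, $\SDiff_0(S^n)$
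consists of exactly those elements of $\Diff_0(S^n)$ that preserve $\mu$.
\qed

\section{Related work}\label{sec:related}

Theorem~\ref{thm:main} and the overall plan of the proof are due to DeTurck
\cite{DeTurck}.  We have also taken from his paper the Poisson bracket in the
first three coordinates, the use of the formula for $\diver[X,Y]$, the linear
relation among the three cyclic shears, and the removal of the terms of $T_j$
one at a time.  Lemma~\ref{lem:span} and the induction based on
\eqref{eq:raise} replace the spectral theory of vector harmonics, their
irreducibility, and the curl splitting on $S^3$.
Proposition~\ref{prop:all} replaces the lowering and raising of scalar
harmonics.  Finite averages replace the Casimir operator, and
Lemma~\ref{lem:flow} avoids the Trotter and commutator estimates.

Agrachev and Sarychev \cite{AgrachevSarychev} gave finite generating families
on $S^2$, and Jiang and Chen \cite{JiangChenSphere} gave a generating pair
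there, using irreducibility of the scalar harmonics.  In
\cite{JiangChenHomogeneous}, Jiang and Chen prove two-generation of the
algebraic vector fields on every compact homogeneous space, in general with a
generic second generator.  On spheres they obtain explicit pairs, different
from those above, by combining Kuranishi's interpolation argument with two
theorems of Lukatskii \cite{Lukatskii}.  They also attribute to Lukatskii the
fact that the set $\g$ of Lemma~\ref{lem:flow} is a closed Lie algebra; we
rely on their account of his work.  The results of Lukatskii and of Jiang and
Chen generate the polynomial fields exactly, which is more than
Theorem~\ref{thm:main} requires or than we prove.  A Hamiltonian version of
Lemma~\ref{lem:flow} appears in Berger and Turaev \cite{BergerTuraev}, and
the isotopy used in our proof is the variation-of-constants formula of
chronological calculus \cite{AgrachevGamkrelidze}.

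Three of our devices have models in complex analysis.  Powers of linear forms
are used to decompose polynomial fields into shears by Anders\'en
\cite{Andersen} and by Anders\'en and Lempert \cite{AndersenLempert}.
Kaliman and Kutzschebauch \cite{KKvolume} generate divergence-free fields by
finding a module of $(n-2)$-form potentials, as we do with the forms
$f\theta$.  The strategy of Section~\ref{sec:all}, which finds a module over
the functions inside the Lie algebra and spreads it by a transitive group, is
that of their density criterion \cite{KKdensity}.  Finally,
Proposition~\ref{prop:all} is an infinitesimal analogue, on the sphere, of Le
Roux's theorem \cite{LeRoux} that the volume-preserving elements form a
maximal closed subgroup of the identity component of the homeomorphism group.

\end{document}
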